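\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\def\res{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}

\title{Repeated distances in\\ partitions of sparse sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $X\subseteq\RR^n$ is {\it sparse} if there is a finite bound on the number of times that a distance occurs in $X$. We determine how far the repetitions in a sparse set can be reduced by partitioning it. Let $m$ be the largest integer such that $m\leq n$ and $\aleph_m\leq 2^{\aleph_0}$. Then every sparse $X\subseteq\RR^n$ is a countable union of sets in which each distance occurs at most $2^{m-1}$ times, and one compact set shows that this is best possible. In particular, the Continuum Hypothesis holds iff every planar set in which no distance occurs more than twice is a countable union of sets with distinct distances. We also treat partitions into $\kappa$ sets, and sets in which each distance occurs finitely or countably often.
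\end{abstract}

\maketitle

A distance $r>0$ {\it occurs} $t$ times in $X\subseteq\RR^n$ if exactly $t$ unordered pairs of points of $X$ are at distance $r$. The {\it multiplicity} $\mu(X)$ is the supremum of these cardinals $t$. The set $X$ has {\it distinct distances} if $\mu(X)\leq1$, and it is {\it sparse} if $\mu(X)$ is finite. The Continuum Hypothesis ({\sf CH}) implies that $\RR^n$ is a countable union of sets with distinct distances. This was proved by Erd\H{o}s and Kakutani \cite{ek} for $n=1$, by Davies \cite{dav} for $n=2$, and by Kunen \cite{kun} for all $n$. Without {\sf CH} it is false already on the line. The usual counterexample is a sum $A+B$, where $|A|=\aleph_1$ and $|B|=\aleph_2$, but in such a set some distances occur uncountably often. This leaves the following question: {\it is every sparse set a countable union of sets with distinct distances?}

Questions of this kind go back to Erd\H{o}s \cite{erd}, who showed that the analogue for sums of reals has a negative answer when {\sf CH} fails. Komj\'ath \cite{kom} studied subsets of rational vector spaces in which no difference occurs more than twice. He proved that those of size at most $\aleph_2$ are countable unions of sets without repeated differences, that this can fail at size $(2^{2^{\aleph_0}})^+$, and that it consistently holds for all sets smaller than a large continuum. Ciesielski \cite{cie} continued this work, and we claim no novelty for the affirmative answer on the line. These papers concern differences, so they bear on distances only when $n=1$. For $n\geq2$ we have not found the question in print, and the only earlier answer known to us is the one that Kunen's theorem gives under {\sf CH}.

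We answer the question in every dimension. Already in the plane, an affirmative answer is equivalent to {\sf CH}. To measure the failure, let $\mu_\kappa(X)$, for infinite $\kappa$, be the least $t$ such that $X$ is the union of $\kappa$ sets of multiplicity at most $t$. Theorem~2.1 says that, for $\kappa<2^{\aleph_0}$, the largest value of $\mu_\kappa(X)$ for sparse $X\subseteq\RR^n$ is exactly
$$
2^{m-1},\qquad\text{where } m=\max\{j\leq n:\kappa^{+j}\leq2^{\aleph_0}\}.
$$
Thus there is an upper bound in {\sf ZFC} that depends on the dimension alone, however large $\mu(X)$ may be.

The examples rest on Ivory's theorem \cite{ivo} that the diagonals of a box bounded by confocal quadrics all have the same length. The upper bound shows that equal diagonals are the only repetitions that a partition cannot remove. For it we use Schmerl's method \cite{avoid,chrom} of representing points by analytic functions of a transcendence basis. His theorems characterize the colorings of the whole of $\RR^n$ and make no use of sparseness. We bring in sparseness through certain bipartite graphs, to which an argument of Erd\H{o}s and Hajnal \cite{eh} applies.

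Known tools are collected, with proofs, in \S0. In \S1 we describe the equal distances in the image of an analytic function and construct the examples. The main theorem is in \S2. In \S3 we examine what remains true when the multiplicities are not bounded.

\bigskip

{\bf \S0.\@ Preliminaries.} We work in {\sf ZFC}. Throughout, $1\leq n<\omega$, $\kappa$ is an infinite cardinal, and $\kappa^{+m}$ is its $m$-th successor. We identify $d<\omega$ with $\{0,1,\ldots,d-1\}$. A $\kappa$-{\it coloring} is a function with at most $\kappa$ values. If $x$ is a tuple, then $x\res J$ is its restriction to the index set $J$, and $x[i/z]$ is the result of replacing $x_i$ by $z$. {\it Definable} means definable without parameters in the ordered field $\RR$.

A {\it rational box} is a product $B=I_0\times\cdots\times I_{d-1}$ of nonempty open intervals with rational endpoints. A {\it chart} is a definable analytic function $f:B\to\RR^n$ such that $B$ is a rational box, the intervals $I_i$ are pairwise disjoint, and each partial derivative $\partial_if$ is nowhere zero. We allow $d=0$. There are only countably many charts. They are a slight variant of the determining functions of \cite{avoid,chrom}, and the first two lemmas are versions of facts used there.

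\bigskip

{\sc Lemma 0.1:} {\em A definable analytic function on a rational box that vanishes at a point with algebraically independent coordinates is identically zero.}

\bigskip

{\it Proof}. By quantifier elimination, the zero set is described by sign conditions on finitely many nonzero polynomials over $\QQ$. None of them vanishes at the given point, so the zero set contains a neighborhood of that point. Since the box is connected and the function is analytic, the zero set is the whole box. \qed

\bigskip

{\sc Lemma 0.2:} {\em Let $T$ be a transcendence basis for $\RR$ over $\QQ$. For every $a\in\RR^n$ there are a chart $f:B\to\RR^n$ and $t\in B\cap T^d$ such that $f(t)=a$.}

\bigskip

{\it Proof}. Let $t$ list a subset of $T$ of least size over which all coordinates of $a$ are algebraic. Each $a_k$ is a simple root of $p_k(t,y)$ for some polynomial $p_k$ over $\QQ$. The implicit function theorem gives a definable analytic $f$ on a rational box around $t$ with $f(t)=a$. If $\partial_if(t)=0$, then $\partial_if$ is identically zero by Lemma~0.1. Then $a=f(t[i/q])$ for a rational $q$, contrary to the choice of $t$. So every $\partial_if(t)$ is nonzero, and shrinking the box makes $f$ a chart. \qed

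\bigskip

The next lemma is due to Erd\H{o}s and Hajnal. The one after it is a form of Kuratowski's theorem \cite{kur} that was used by Komj\'ath. For both, see \cite[\S1]{avoid}.

\bigskip

{\sc Lemma 0.3:} {\em If $|V_i|\geq\kappa^{+(i+1)}$ for each $i<m$, then every $\kappa$-coloring of $V_0\times\cdots\times V_{m-1}$ is constant on a product of $2$-element sets.}

\bigskip

{\it Proof}. Assume that $|V_i|=\kappa^{+(i+1)}$ and use induction on $m$, the case $m=0$ being trivial. For each $v\in V_{m-1}$, the slice with last coordinate $v$ is constant on a product of $m-1$ pairs. There are at most $\kappa^{+(m-1)}$ possibilities for this product and its color, so two values of $v$ give the same ones. \qed

\bigskip

{\sc Lemma 0.4:} {\em Let $|A|\leq\kappa^{+m}$, and let $J$ be a nonempty finite set. There is a $\kappa$-coloring of $A^J$ such that, for each color class $Z$, there is $L\subseteq J$ for which $|L|\leq m$ and $x\mapsto x\res L$ is one-to-one on $Z$.}

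\bigskip

{\it Proof}. If $m=0$, use a one-to-one coloring. If $m>0$, well order $A$ so that each $A_a=\{b:b\leq a\}$ has size at most $\kappa^{+(m-1)}$. By induction, there are colorings $\psi_a:(A_a)^J\to\kappa$ such that each color $\gamma$ has a suitable set $L_a(\gamma)$ of size at most $m-1$. Given $x\in A^J$, choose $i$ so that $a=x_i$ is the largest entry of $x$, and give $x$ the color $\langle i,\psi_a(x),L_a(\psi_a(x))\rangle$. Two tuples of color $\langle i,\gamma,L\rangle$ that agree on $L\cup\{i\}$ have the same largest entry, and hence are equal. \qed

\bigskip

{\bf \S1.\@ Charts and Their Grids.} The aim of this section is the following theorem, which supplies all of the lower bounds for sparse sets.

\bigskip

{\sc Theorem 1.1:} {\em There is a compact $E_n\subseteq\RR^n$ such that $\mu(E_n)=2^{n-1}$ and, whenever $1\leq m\leq n$ and $\kappa^{+m}\leq2^{\aleph_0}$, then $\mu_\kappa(E_n)\geq2^{m-1}$.}

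\bigskip

We prove it after four lemmas, the first three of which apply to all charts. Fix a transcendence basis $T$ and a chart $f$ with domain $B=I_0\times\cdots\times I_{d-1}$. For $x,y\in B$, let
$$
D(x,y)=\|f(x)-f(y)\|^2,\qquad J(x,y)=\{i<d:x_i\neq y_i\}.
$$
For $\sigma\subseteq d$, let $\langle x^\sigma,y^\sigma\rangle$ be the pair obtained from $\langle x,y\rangle$ by interchanging $x_i$ and $y_i$ for each $i\in\sigma$.

Let $J\subseteq d$. A set $\sigma\subseteq J$ is a {\it symmetry} of $J$ if $D(x^\sigma,y^\sigma)=D(x,y)$ for all $x,y\in B$ that agree outside $J$. An index $i\in d\setminus J$ is {\it idle} for $J$ if $D(x[i/z],y[i/z])=D(x,y)$ for all such $x,y$ and all $z\in I_i$.

\bigskip

{\sc Lemma 1.2:} {\em Suppose that $s,t,s',t'\in B\cap T^d$ and $D(s,t)=D(s',t')$. Let $h_i:I_i\to I_i$ be arbitrary functions, and let $hx=\langle h_i(x_i):i<d\rangle$. Then $D(hs,ht)=D(hs',ht')$.}

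\bigskip

{\it Proof}. The distinct reals among the coordinates of $s,t,s',t'$ are algebraically independent. Since the intervals are disjoint, each of these reals appears only in the position $i$ for which it belongs to $I_i$. Replace it, wherever it appears, by one variable ranging over $I_i$. Then $D(s,t)-D(s',t')$ becomes a definable analytic function on a rational box, and Lemma~0.1 shows that this function is identically zero. \qed

\bigskip

Part (a) of the next lemma is in the spirit of the arguments about equal distances in \cite{kun,iso}.

\bigskip

{\sc Lemma 1.3:} {\em Suppose that $s,t,s',t'\in B\cap T^d$ and $D(s,t)=D(s',t')$. Let $J=J(s,t)$.}

(a) {\em $J(s',t')=J$, and $\{s'_i,t'_i\}=\{s_i,t_i\}$ for each $i\in J$.}

(b) {\em The set $\sigma=\{i\in J:s_i'=t_i\}$ is a symmetry of $J$.}

(c) {\em If $i\notin J$ and $s'_i\neq s_i$, then $i$ is idle for $J$.}

\noindent {\em Moreover, $f$ is one-to-one on $B\cap T^d$.}

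\bigskip

{\it Proof}. (a) Suppose that $i\in J$ and $s_i\notin\{s'_i,t'_i\}$. Let $x\in B$ and $z\in I_i$. Let every $h_j$ be constantly $x_j$, except that $h_i(s_i)=z$. Then $hs=x[i/z]$ and $ht=hs'=ht'=x$, so $f(x[i/z])=f(x)$ by Lemma~1.2. As $z$ is arbitrary, $\partial_if(x)=0$, which is impossible. The same argument applies to $t_i$, so $\{s_i,t_i\}=\{s'_i,t'_i\}$. Thus $J\subseteq J(s',t')$, and the reverse inclusion follows by exchanging the two pairs. The case $s'=t'$ shows that $f$ is one-to-one on $B\cap T^d$.

(b) Let $x,y\in B$ agree outside $J$. For $j\in J$, let $h_j(s_j)=x_j$ and $h_j(t_j)=y_j$. For $j\notin J$, let $h_j$ be constantly $x_j$. Lemma~1.2 gives $D(x,y)=D(x^\sigma,y^\sigma)$.

(c) Use the functions from (b), but change $h_i(s_i)$ to $z$. This does not affect $hs'$ or $ht'$. Hence $D(x[i/z],y[i/z])=D(x^\sigma,y^\sigma)=D(x,y)$. \qed

\bigskip

{\sc Lemma 1.4:} {\em Each $J\subseteq d$ has at most $2^n$ symmetries.}

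\bigskip

{\it Proof}. Fix $x\in B$, and let $e_0,\ldots,e_{d-1}$ be the standard basis of $\RR^d$. Suppose that $\sigma$ is a symmetry, $i\in\sigma$ and $j\in J\setminus\sigma$. For small $\varepsilon$,
$$
D(x,\,x+\varepsilon e_i+\varepsilon e_j)=D(x+\varepsilon e_i,\,x+\varepsilon e_j).
$$
Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$, we get
$$
\|\partial_if(x)+\partial_jf(x)\|^2=\|\partial_if(x)-\partial_jf(x)\|^2.
$$
So $\partial_if(x)$ and $\partial_jf(x)$ are orthogonal.

Call two elements of $J$ equivalent if they belong to the same symmetries. Pairwise inequivalent elements give pairwise orthogonal nonzero vectors in $\RR^n$, so there are at most $n$ equivalence classes. Every symmetry is a union of classes. \qed

\bigskip

Ellipsoidal coordinates attain this bound. For $i<n$, let $I_i=(i-1,i)$, and let $B_n=I_0\times\cdots\times I_{n-1}$. For $x\in B_n$, consider the polynomials
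$$
F_x(z)=\prod_{i<n}(z-x_i),\qquad Q(z)=\prod_{k<n}(z-k).
$$
For $k<n$, both $F_x(k)$ and $Q'(k)$ have the sign $(-1)^{n-1-k}$. We can therefore define $g:B_n\to\RR^n$ by
$$
g_k(x)=\sqrt{F_x(k)/Q'(k)}\qquad(k<n).
$$
Part (a) of the following lemma is Ivory's theorem.

\bigskip

{\sc Lemma 1.5:} {\em The function $g$ is a chart. For this chart and every nonempty $J\subseteq n$,}

(a) {\em every subset of $J$ is a symmetry of $J$;}

(b) {\em no index is idle for $J$.}

\bigskip

{\it Proof}. Clearly $g$ is definable and analytic. Also,
$$
\partial_ig_k(x)=\frac{g_k(x)}{2(x_i-k)}\neq0,
$$
so $g$ is a chart.

(a) The polynomial $F_x-Q$ has degree less than $n$. By Lagrange interpolation, its coefficient of $z^{n-1}$ is $\sum_kF_x(k)/Q'(k)=\|g(x)\|^2$. Thus $\|g(x)\|^2=\binom n2-\sum_ix_i$, and therefore
$$
D(x,y)=n(n-1)-\sum_{i<n}(x_i+y_i)-2\sum_{k<n}\frac1{|Q'(k)|}\prod_{i<n}\sqrt{(k-x_i)(k-y_i)}.
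$$
This expression is unchanged when any $x_i$ is interchanged with $y_i$.

(b) Let $i\in J$ and $R(z)=\prod_{j\neq i}(z-x_j)$. The partial fraction expansion of $R/Q$, evaluated at $x_i$, gives
$$
\|\partial_ig(x)\|^2=\frac14\sum_{k<n}\frac{R(k)}{Q'(k)(k-x_i)}=-\frac{\prod_{j\neq i}(x_i-x_j)}{4Q(x_i)}.
$$
If $j$ were idle for $J$, then $\|\partial_ig(x)\|^2=\lim_{\varepsilon\to0}D(x,x+\varepsilon e_i)/\varepsilon^2$ would not depend on $x_j$. The displayed formula shows that it does. \qed

\bigskip

{\it Proof of Theorem 1.1}. There is a perfect algebraically independent set of reals \cite{myc}. Choose $n$ small, disjoint, compact perfect subsets of it, and translate them by rationals. This gives compact perfect sets $C_i\subseteq I_i$, for $i<n$, whose union is algebraically independent. Let $T$ be a transcendence basis containing that union, and let
$$
C=C_0\times\cdots\times C_{n-1},\qquad E_n=g[C].
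$$
Then $E_n$ is compact, and $g$ is one-to-one on $C$.

Let $s,t\in C$ be distinct, and let $J=J(s,t)$. By Lemmas~1.3 and 1.5, the pairs in $C$ with the same value of $D$ as $\{s,t\}$ are exactly the pairs $\{s^\sigma,t^\sigma\}$ with $\sigma\subseteq J$. These are the $2^{|J|-1}$ main diagonals of the box $\prod_i\{s_i,t_i\}$. Hence $\mu(E_n)=2^{n-1}$.

Now suppose that $1\leq m\leq n$ and $\kappa^{+m}\leq2^{\aleph_0}$. A partition of $E_n$ into $\kappa$ sets induces a $\kappa$-coloring of $C$. Fix the last $n-m$ coordinates and apply Lemma~0.3 to $C_0\times\cdots\times C_{m-1}$. We obtain a monochromatic box with $2^m$ vertices. Its main diagonals give $2^{m-1}$ equal distances within one part. \qed

\bigskip

The planar grid has a finite consequence. Erd\H{o}s conjectured that if any four of $N$ points in the plane determine at least five distances, then at least $cN$ of the points have distinct distances, for some fixed $c>0$. Tao \cite{tao} refuted this by an example with $O(N^2/\sqrt{\log N})$ distances, which gives the upper bound $O(N/(\log N)^{1/4})$ for such subsets. The grid gives a power saving. We choose its shape as Alon and Erd\H{o}s \cite{ae} did for sums.

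\bigskip

{\sc Corollary 1.6:} {\em For every $N$ there is an $N$-element $X\subseteq\RR^2$ such that $\mu(X)\leq2$, any four points of $X$ determine at least five distances, and every subset of $X$ with distinct distances has $O(N^{2/3})$ elements.}

\bigskip

{\it Proof}. In $E_2$, two different pairs at the same distance come from the two diagonals of a rectangle in $C_0\times C_1$. So four points of $E_2$ determine at least five distances.

Let $q$ be least such that $q\binom q2\geq N$. Choose $V_0\subseteq C_0$ and $V_1\subseteq C_1$ of sizes $q$ and $\binom q2$, and let $X$ be any $N$-element subset of $g[V_0\times V_1]$. Suppose that $Z\subseteq V_0\times V_1$ and that $g[Z]$ has distinct distances. Then $Z$ contains no rectangle. If $c_v$ is the number of elements of $Z$ with second coordinate $v$, it follows that $\sum_v\binom{c_v}2\leq\binom q2$. Since $c_v\leq1+\binom{c_v}2$, we get $|Z|\leq2\binom q2=O(N^{2/3})$. \qed

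\bigskip

The exponent $2/3$ is optimal for sets with the first two properties, by the deletion argument of \cite{ae}. Such a set has no isosceles triangles and has at most $N^2$ quadruples that contain a repeated distance. Keep each point with probability $\frac12N^{-1/3}$, and delete a point from each surviving quadruple. The expected number of remaining points is at least $\frac7{16}N^{2/3}$.

\bigskip

{\bf \S2.\@ Sparse Sets.} We now show that no sparse set is harder to partition than $E_n$. If $\kappa\geq2^{\aleph_0}$, one can partition into singletons, so the following theorem covers all nontrivial cases.

\bigskip

{\sc Theorem 2.1:} {\em Suppose that $\aleph_0\leq\kappa<2^{\aleph_0}$. Let $m$ be the largest integer such that $m\leq n$ and $\kappa^{+m}\leq2^{\aleph_0}$. Then
$$
\mu_\kappa(X)\leq2^{m-1}
$$
for every sparse $X\subseteq\RR^n$, and equality holds for $X=E_n$.}

\bigskip

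Two lemmas are needed. We regard a relation $\Gamma\subseteq P\times U$ as a bipartite graph on disjoint copies of $P$ and $U$. We say that $\Gamma$ {\it splits} if it can be partitioned into sets $\Gamma^{k,\epsilon}$, for $k<\omega$ and $\epsilon<2$, such that
\begin{itemize}
\item each element of $P$ lies on at most one edge of $\Gamma^{k,0}$;
\item each element of $U$ lies on at most one edge of $\Gamma^{k,1}$.
\end{itemize}
Call an orientation of $\Gamma$ {\it good} if every vertex has only countably many outgoing edges. If there is a good orientation, then $\Gamma$ splits: enumerate the outgoing edges at each vertex, and classify an edge by its number and by the side containing its tail. Every graph with at most $\aleph_1$ vertices has a good orientation. Indeed, well order the vertices in type at most $\omega_1$ and direct all edges downward.

For a cardinal $\nu$, consider the following statement.

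\begin{quote}
$(S_\nu)$ If $\Gamma\subseteq P\times U$, $|\Gamma|\leq2^{\aleph_0}$, and any two distinct elements of $P$ have fewer than $\nu$ common neighbors, then $\Gamma$ splits.
\end{quote}

The next lemma is a special case of a theorem of Erd\H{o}s and Hajnal \cite{eh} on coloring numbers.

\bigskip

{\sc Lemma 2.2:} {\em If $1\leq N<\omega$, then $(S_{N+1})$ holds.}

\bigskip

{\it Proof}. We find a good orientation by induction on the number $\lambda$ of vertices. We may assume that $\lambda>\aleph_1$. Any $N+1$ elements of $P$ have at most $N$ common neighbors, and any $N+1$ elements of $U$ have at most one. Call a set $W$ of vertices {\it closed} if it contains every vertex that has at least $N+1$ neighbors in $W$. The closure of a set $W$ then has size at most $|W|+\aleph_0$.

Enumerate the vertices in type $\lambda$, and let $W_\alpha$ be the closure of the first $\alpha$ of them. This is a continuous increasing chain of sets of size less than $\lambda$, and $W_0=\varnothing$. By induction, each layer $W_{\alpha+1}\setminus W_\alpha$ has a good orientation. Direct the edges between different layers downward. A vertex outside $W_\alpha$ has at most $N$ neighbors in $W_\alpha$, so the resulting orientation is good. \qed

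\bigskip

{\sc Lemma 2.3:} {\em Assume $(S_\nu)$. Suppose that each distance occurs fewer than $\nu$ times in $X\subseteq\RR^n$, that $1\leq m\leq n$, and that either $m=n$ or $|X|\leq\kappa^{+m}$. Then $\mu_\kappa(X)\leq2^{m-1}$.}

\bigskip

{\it Proof}. Fix a transcendence basis $T$. There are only countably many charts, so by Lemma~0.2 we may assume that $X=f[Y]$ for a single chart $f:B\to\RR^n$ and some $Y\subseteq B\cap T^d$. By Lemma~1.3, $f$ is one-to-one on $Y$. We define two colorings of $Y$ for each nonempty $J\subseteq d$.

Let $M$ be the set of indices that are idle for $J$, and let $K=d\setminus(J\cup M)$. For each $w\in T^K$, let
$$
\Gamma_{J,w}=\{\langle s\res J,\,s\res M\rangle:s\in Y,\ s\res K=w\}\subseteq T^J\times T^M.
$$
Suppose that $p,p'\in T^J$ are distinct and $u$ is a common neighbor. Then $p\cup u\cup w$ and $p'\cup u\cup w$ are distinct elements of $Y$ that agree outside $J$. The distance between their images does not depend on $u$, because idle coordinates can be changed one at a time. Different choices of $u$ give different pairs. So $p$ and $p'$ have fewer than $\nu$ common neighbors, and $\Gamma_{J,w}$ splits by $(S_\nu)$. Fix a splitting for each $w$. For $s\in Y$, let $\varphi_J(s)=\langle k,\epsilon\rangle$, where
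$$
\langle s\res J,\,s\res M\rangle\in\Gamma_{J,\,s\res K}^{k,\epsilon}.
$$

If $m=n$, let $\psi_J$ be constant. Otherwise, the set $A$ of all coordinates of elements of $Y$ has size at most $\kappa^{+m}$. In that case, let $\psi_J(s)$ be the color of $s\res J$ in the coloring of $A^J$ given by Lemma~0.4.

Color each $s\in Y$ by the list of all values $\varphi_J(s)$ and $\psi_J(s)$. This is a $\kappa$-coloring. Let $Z$ be a color class, let $s,t\in Z$ be distinct, and put
$$
{\mathcal P}=\{\langle s',t'\rangle\in Z\times Z:D(s',t')=D(s,t)\}.
$$
Each unordered pair is counted twice in $\mathcal P$, so it suffices to prove that $|{\mathcal P}|\leq2^m$. Let $J=J(s,t)$, let $M$ and $K$ be as above, and let $w=s\res K$.

\smallskip

{\sf Claim}: {\em A pair $\langle s',t'\rangle\in{\mathcal P}$ is determined by $s'\res J$.}

\smallskip

Let $\langle k,\epsilon\rangle$ be the value of $\varphi_J$ on $Z$. The tuples $s$ and $t$ agree on $K\cup M$ and differ on $J$. They therefore give two edges of $\Gamma_{J,w}^{k,\epsilon}$ at the same vertex of $T^M$, so $\epsilon=0$. Now let $\langle s',t'\rangle\in{\mathcal P}$. No index in $K$ is idle, so $s'\res K=w$ by Lemma~1.3(c). Hence $\langle s'\res J,s'\res M\rangle$ belongs to $\Gamma_{J,w}^{k,0}$, where it is the only edge at $s'\res J$. Thus $s'\res J$ determines $s'$. By Lemma~1.3(a), $t'$ agrees with $s'$ outside $J$, and for $i\in J$ the entry $t'_i$ is the element of $\{s_i,t_i\}$ other than $s'_i$. This proves the claim.

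\smallskip

It remains to count the possibilities for $s'\res J$. If $m=n$, then $s'\res J$ is determined by the symmetry in Lemma~1.3(b), and Lemma~1.4 allows at most $2^n$ of these. If $m<n$, then the choice of $\psi_J$ gives a set $L\subseteq J$ such that $|L|\leq m$ and, for $s'\in Z$, the restriction $s'\res L$ determines $s'\res J$. Since $s'_i\in\{s_i,t_i\}$ for each $i\in L$, there are at most $2^m$ possibilities. \qed

\bigskip

{\it Proof of Theorem 2.1}. Since $\kappa<2^{\aleph_0}$, we have $m\geq1$. If $m<n$, then $2^{\aleph_0}=\kappa^{+m}$. So Lemmas~2.2 and 2.3 give $\mu_\kappa(X)\leq2^{m-1}$ for every sparse $X$. By Theorem~1.1, $E_n$ is sparse and $\mu_\kappa(E_n)\geq2^{m-1}$. \qed

\bigskip

Taking $\kappa=\aleph_0$, we obtain the answer to the question in the introduction.

\bigskip

{\sc Corollary 2.4:} {\em Every sparse subset of $\RR$ is a countable union of sets with distinct distances. For each $n\geq2$, the following are equivalent:}
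\begin{itemize}
\item[(1)] {\sf CH};
\item[(2)] {\em every sparse subset of $\RR^n$ is a countable union of sets with distinct distances;}
\item[(3)] {\em every compact subset of $\RR^2$ in which no distance occurs more than twice is a countable union of sets with distinct distances.}
\end{itemize}

\bigskip

{\it Proof}. If $n=1$ or {\sf CH} holds, then $m=1$ in Theorem~2.1. This gives the first assertion and $(1)\Rightarrow(2)$. Clearly $(2)\Rightarrow(3)$. If {\sf CH} fails, then $E_2$ is a counterexample to (3). \qed

\bigskip

The sets $E_n$ also locate the continuum among the first $\omega$ uncountable cardinals.

\bigskip

{\sc Corollary 2.5:} {\em Let $1\leq m<\omega$. Then $2^{\aleph_0}\leq\aleph_m$ iff $E_{m+1}$ is a countable union of sets in which each distance occurs fewer than $2^m$ times.} \qed

\bigskip

{\sc Remark 2.6:} Under {\sf CH}, the statement $(S_\nu)$ holds for every $\nu$, since the graphs concerned have at most $\aleph_1$ nonisolated vertices. Lemma~2.3, with $X=\RR^n$ and $m=1$, then recovers Kunen's theorem.

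\bigskip

{\bf \S3.\@ Unbounded Multiplicities.} The bound in Theorem~2.1 does not depend on $\mu(X)$, so one might hope to weaken the hypothesis of sparseness. The next theorem shows that this cannot be done in {\sf ZFC}, even if the parts are only required to be sparse.

\bigskip

{\sc Theorem 3.1:} {\em Let $n\geq2$.}

(a) {\em {\sf CH} holds iff every subset of $\RR^n$ in which each distance occurs countably often is a countable union of sparse sets.}

(b) {\em The statement that every subset of $\RR^n$ in which each distance occurs finitely often is a countable union of sparse sets is independent of ${\sf ZFC}+2^{\aleph_0}=\aleph_2$.}

\bigskip

The counterexamples come from polar coordinates, in which the angle is idle for the radius.

\bigskip

{\sc Lemma 3.2:} {\em Let $\nu\in\{\aleph_0,\aleph_1\}$. Suppose that $2^{\aleph_0}\geq\aleph_2$ and that there are $\aleph_2$ uncountable subsets of $\omega_1$, any two of which have fewer than $\nu$ common elements. Then there is $X\subseteq\RR^2$ in which each distance occurs fewer than $\nu$ times and which is not a countable union of sparse sets.}

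\bigskip

{\it Proof}. Let $f$ be the chart on $(1,2)\times(0,1)$ defined by
$$
f(\rho,w)=\langle\rho w,\ \rho\sqrt{1-w^2}\rangle.
$$
Choose $V\subseteq(1,2)$ of size $\aleph_2$ and $W\subseteq(0,1)$ of size $\aleph_1$ so that $V\cup W$ is contained in a transcendence basis. Let $A_\rho$, for $\rho\in V$, be uncountable subsets of $W$ whose pairwise intersections have size less than $\nu$. Put
$$
Y=\{\langle\rho,w\rangle:\rho\in V,\ w\in A_\rho\},\qquad X=f[Y].
$$

We count equal distances by Lemma~1.3(a). If two elements of $Y$ differ in both coordinates, then their distance occurs at most twice. If they differ only in the second coordinate, then any pair at the same distance has the same two angles and a single radius. That radius is determined by the distance, so the distance occurs once. If they are $\langle\rho,w\rangle$ and $\langle\rho',w\rangle$, then their distance $|\rho-\rho'|$ occurs $|A_\rho\cap A_{\rho'}|<\nu$ times.

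Consider a coloring of $Y$ with countably many colors. For each $\rho$, some color occurs infinitely often on $\{\rho\}\times A_\rho$. One color $k$ does so for $\aleph_2$ values of $\rho$. Given $N<\omega$, choose for each such $\rho$ an $N$-element set $H_\rho\subseteq A_\rho$ such that $\{\rho\}\times H_\rho$ has color $k$. Since $W$ has only $\aleph_1$ finite subsets, $H_\rho=H_{\rho'}$ for some $\rho\neq\rho'$. The distance $|\rho-\rho'|$ then occurs at least $N$ times in color $k$. As $N$ is arbitrary, this color class is not sparse. \qed

\bigskip

For the other half of (b), we use a $\Delta$-system argument of the kind that Baumgartner \cite{bau} applied to almost disjoint families.

\bigskip

{\sc Lemma 3.3:} {\em If $\aleph_2$ Cohen reals are added to a model of {\sf CH}, then $(S_{\aleph_0})$ holds in the extension.}

\bigskip

{\it Proof}. We force with finite partial functions from $\omega_2$ to $2$. Cardinals are preserved, and $2^{\aleph_0}=\aleph_2$ in the extension. Work there first. Let $\Gamma\subseteq P\times U$ satisfy the hypothesis of $(S_{\aleph_0})$. We may assume that its vertex set is $\omega_2$. Let $S$ be the set of $\delta<\omega_2$ for which some vertex $v_\delta\geq\delta$ has an uncountable set $A_\delta$ of neighbors below $\delta$.

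If $S$ is not stationary, take a club that contains $0$ and is disjoint from $S$. It divides $\omega_2$ into intervals of size at most $\aleph_1$. Give each interval a good orientation, and direct all other edges downward. The result is good, so $\Gamma$ splits.

Suppose instead that $S$ is stationary. There is a club of $\delta$ such that $v_\gamma<\delta$ for all $\gamma\in S\cap\delta$, and such that the common neighbors of any two distinct elements of $P\cap\delta$ lie below $\delta$. Intersect $S$ with this club. Then the $v_\delta$ are distinct elements of $P$. So we have a stationary set $S$ and uncountable sets $A_\delta\subseteq\delta$, for $\delta\in S$, with pairwise finite intersections. We show that no condition $q$ can force this.

Work in the ground model, and suppose that $q$ does. The set $S'$ of those $\delta$ for which some $q_\delta\supseteq q$ forces $\delta\in\dot S$ is stationary. Fix $\delta\in S'$. For uncountably many $\alpha<\delta$, some extension of $q_\delta$ forces $\alpha\in\dot A_\delta$. Apply the $\Delta$-system lemma to these extensions, and keep the first $\omega$ of the uncountably many ordinals that remain. We obtain distinct ordinals $\alpha_{\delta,k}$, for $k<\omega$, whose supremum is less than $\delta$, and conditions
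$$
p_{\delta,k}=r_\delta\cup s_{\delta,k}\Vdash\alpha_{\delta,k}\in\dot A_\delta.
$$
Here $r_\delta\supseteq q_\delta$, and the domains of $r_\delta,s_{\delta,0},s_{\delta,1},\ldots$ are pairwise disjoint.

By Fodor's lemma and {\sf CH}, the sequence $\langle\alpha_{\delta,k}:k<\omega\rangle$ is the same for $\aleph_2$ values of $\delta$. By {\sf CH} again, we can thin these out to $\aleph_2$ values for which the countable sets $\bigcup_k\dom(p_{\delta,k})$ form a $\Delta$-system, with root $H$, say. There are at most $\aleph_1$ possibilities for the sequence $\langle p_{\delta,k}\res H:k<\omega\rangle$, so two of these values $\delta\neq\delta'$ give the same sequence. Then $p_{\delta,k}\cup p_{\delta',k}$ is a condition for every $k$, and so is $r=r_\delta\cup r_{\delta'}$.

Let $r'\supseteq r$ be any condition. For all but finitely many $k$, the domains of $s_{\delta,k}$ and $s_{\delta',k}$ are disjoint from that of $r'$. For these $k$, the union $r'\cup p_{\delta,k}\cup p_{\delta',k}$ is a condition. Hence $r$ forces that $\delta,\delta'\in\dot S$ and that $\dot A_\delta\cap\dot A_{\delta'}$ is infinite. This is a contradiction. \qed

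\bigskip

{\it Proof of Theorem 3.1}. (a) Under {\sf CH}, the conclusion follows from Kunen's theorem. Conversely, it is a standard theorem of {\sf ZFC} that there are $\aleph_2$ uncountable subsets of $\omega_1$ with pairwise countable intersections. So if {\sf CH} fails, Lemma~3.2 applies with $\nu=\aleph_1$.

(b) In the model of Lemma~3.3, Lemma~2.3 applies with $\nu=\kappa=\aleph_0$ and $m=2$. There, every subset of $\RR^n$ in which each distance occurs finitely often is a countable union of sets of multiplicity at most $2$. On the other hand, Baumgartner \cite{bau} proved that it is consistent with $2^{\aleph_0}=\aleph_2$ that there are $\aleph_2$ uncountable subsets of $\omega_1$ with pairwise finite intersections. In such a model, Lemma~3.2 with $\nu=\aleph_0$ gives a counterexample. \qed

\end{document}
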